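\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\agp}{\tilde{\mathfrak{G}}}
\newcommand{\sn}{\widetilde{S}_n}
\newcommand{\en}{\widehat{S}_n}
\newcommand{\fl}{\widehat{Fl}}
\newcommand{\hT}{\hat{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\inv}{inv}

\title{Affine Schubert and Grothendieck polynomials with loop rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed, subtraction-free formula for every Schubert class of the affine flag variety of $SL(n)$. It holds over the integers, in cohomology and in $K$-theory, equivariantly for the full torus including loop rotation. The formula is a partial trace of the generating element of ordinary double Grothendieck polynomials. It yields integral presentations and monomial bases of these rings, and a characterization of the Schubert classes by divided difference operators. Lee's theorem on affine Schubert polynomials is the case of rational, non-equivariant cohomology. We also solve the divided difference equations in the ambient free ring, before any relation is imposed.
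\end{abstract}

\maketitle

\section{Introduction}

Schubert calculus on the flag variety can be carried out with the Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LS82} and their $K$-theoretic analogues, the Grothendieck polynomials. These are characterized by divided difference equations, and they also have explicit positive formulas \cite{FK94}. The cohomology of the affine flag variety $\fl$ of $SL(n)$ is not generated by divisors, and symmetric functions are needed as well. Lam \cite{Lam08} found the symmetric functions representing the Schubert classes of the affine Grassmannian. Lee \cite[Theorem 1.2]{Lee} then proved that the affine divided difference equations have a unique normalized solution in $\Q[p_1,\ldots,p_{n-1}]\otimes H^*(Fl_n;\Q)$, and that this solution is the Schubert basis of $H^*(\fl;\Q)$.

The equivariant theory depends on the choice of torus. Let $T$ be the diagonal torus of $GL(n)$, and let $\hT=T\times\mathbb{C}^*$, where the second factor rotates loops. For the small torus $T$, Lam, Lee and Shimozono \cite{LLSb} expressed affine Schubert classes through affine Stanley classes and finite Schubert classes, in cohomology and $K$-theory and in all types. Anderson \cite{And23} gave a presentation and a monomial basis of $H_T^*(\fl;\Z)$. Both works use the product of based loops, which does not serve the same purpose for $\hT$; see \cite[Remark 10.7]{And21}.

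For $\hT$, Kashiwara and Shimozono \cite{KS09} proved in all affine types that the $K$-theoretic Schubert classes have polynomial representatives once the elements $1-e^{m\delta}$ are inverted. Their proof rests on a vanishing theorem for group cohomology rather than on a formula. With complex coefficients, the cohomology ring is described in \cite{BF08,Yun10} and the $K$-theory ring by L\"owit \cite{Low26}, who announces an integral description as future work. In this paper we treat $\hT$ over $\Z$, with nothing inverted, and compute every Schubert class explicitly.

We first describe the ring. Fix $n\ge2$. Let $\beta$ be a variable of degree $-1$, and write
$$x\oplus y=x+y+\beta xy,\qquad x\ominus y=\frac{x-y}{1+\beta y},\qquad \ominus y=0\ominus y.$$
Take variables $\delta,a_1,\ldots,a_n,x_1,\ldots,x_n$ of degree one, and extend the indices to $\Z$ by $a_{i+n}=a_i\oplus\delta$ and $x_{i+n}=x_i\oplus\delta$. The base ring is
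$$\B=\Z[\beta,\delta,a_1,\ldots,a_n]\big[(1+\beta\delta)^{-1},(1+\beta a_1)^{-1},\ldots,(1+\beta a_n)^{-1}\big].$$
It becomes $H^*_{\hT}(\mathrm{pt})$ at $\beta=0$ and the representation ring $R(\hT)$ at $\beta=-1$. Let $c(t)=1+c_1t+c_2t^2+\cdots$, where $c_j$ is a variable of degree $j$. Let $\PP$ be the graded ring whose degree $d$ part consists of the series $\sum_{j\ge0}\beta^jf_j$ with $f_j\in\Z[c,x,a,\delta]$ homogeneous of degree $d+j$.

\begin{definition}\label{ops}
For $i\in\Z/n\Z$, let $s_i$ be the continuous automorphism of $\PP$ that fixes $\beta$, $\delta$ and all $a_j$, and satisfies
$$s_ix_j=x_{s_i(j)},\qquad s_ic(t)=c(t)\ \ (i\ne0),\qquad s_0c(t)=c(t)\frac{1+x_1t}{1+x_0t}.$$
The \emph{divided difference operator} is
$$\partial_if=\frac{(1+\beta x_{i+1})f-(1+\beta x_i)s_if}{x_i-x_{i+1}}.$$
\end{definition}

For $N\ge0$, put $P_N=\B[z_1,\ldots,z_N]^{S_N}[x_1,\ldots,x_n]$, with $\deg z_j=1$. Let $\rho_N$ be the map from $\PP$ to the graded $\beta$-adic completion of $P_N$ given by
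$$c(t)\longmapsto\prod_{j=1}^N\frac{1+z_jt}{1+a_{1-j}t}.$$
Definition \ref{rel} lists explicit generators of an ideal $J_N\subset P_N$. Let $I$ consist of all $f\in\PP$ such that $\rho_N(f)$ lies in the closure of $J_N$ for every $N$, and set $R_n=\PP/I$. We write $f(\id)$ for the result of substituting $x_i=a_i$ and $c(t)=1$ in $f$.

Next we describe the formula. Let $\sn$ be the affine symmetric group, and let $W_N$ be the set of $w\in\sn$ with $w(1),\ldots,w(n)>-N$. It contains all elements of length at most $N$. For $w\in W_N$, the set $\{w(i):i\le0,\ w(i)>-N\}$ has $N$ elements. Each ordering $d=(d_1,\ldots,d_N)$ of this set gives two words with the same letters,
$$\sigma_d=(1-N,\ldots,n-N,\ d_1+n,\ldots,d_N+n),\qquad \tau_d=(d_1,\ldots,d_N,\ w(1),\ldots,w(n)).$$
For $v\in S_{n+N}$, define $\sigma*v$ by reading a reduced word of $v$ from left to right and letting each $s_i$ put the entries of $\sigma$ in positions $i,i+1$ in decreasing order. With $\G_v$ the ordinary double Grothendieck polynomial, we set
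\begin{equation}\label{formula}
T_N^w=\sum_{d}\ \sum_{v:\ \sigma_d*v=\tau_d}\beta^{\ell(v)-\ell(w)}\,
\G_v(z,x;\ a_{1-N},\ldots,a_{n-N},\ z_1\oplus\delta,\ldots,z_N\oplus\delta),
\end{equation}
where $(z,x)=(z_1,\ldots,z_N,x_1,\ldots,x_n)$. For $w\notin W_N$ we set $T_N^w=0$. By the pipe dream expansion of $\G_v$, the right side is a sum of products of $\beta$ and of factors $r\ominus y$, with $r$ in the first alphabet and $y$ in the second. At $\beta=0$, each $d$ contributes at most one double Schubert polynomial.

\begin{thm}\label{main}
The operators $\partial_i$ act on $R_n$. There is a unique family $(\agp_w)_{w\in\sn}$ in $R_n$ such that, for all $i\in\Z/n\Z$,
\begin{equation}\label{rec}
\partial_i\agp_w=\begin{cases}\agp_{ws_i}&\text{if }\ell(ws_i)<\ell(w),\\ -\beta\,\agp_w&\text{otherwise,}\end{cases}
\end{equation}
and such that $\agp_w(\id)$ is $1$ for $w=\id$ and $0$ otherwise. Moreover:
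\begin{enumerate}
\item $\agp_w$ is represented by the unique element of $\PP$ whose image under $\rho_N$ is $T_N^w$ for every $N$. This element is homogeneous of degree $\ell(w)$.
\item We have $R_n/\beta R_n\cong H^*_{\hT}(\fl;\Z)$. Putting $\beta=-1$ identifies the degree zero part of $R_n$ with the completion of $K_{\hT}(\fl)$ at the augmentation ideal. In both cases $\agp_w$ specializes to the Schubert class of $w$.
\end{enumerate}
\end{thm}

Lee's theorem is recovered by putting $\beta=\delta=a_i=0$ and tensoring with $\Q$. No completion is needed at a fixed level $N$, and there the polynomials \eqref{formula} are canonical. Let $X_N\subset\fl$ be the union of the Schubert cells indexed by $W_N$. These projective varieties exhaust $\fl$. Let $M_N\subset P_N$ be the $\B$-span of
$$m_\lambda(z)\,x_1^{\alpha_1}\cdots x_n^{\alpha_n},\qquad \lambda_1\le n-1,\quad 0\le\alpha_i\le n-i,$$
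where $m_\lambda$ is the monomial symmetric polynomial and $\lambda$ has at most $N$ parts.

\begin{thm}\label{pres}
We have $P_N=M_N\oplus J_N$, and the $T_N^w$ with $w\in W_N$ form a $\B$-basis of $M_N$. The ring $P_N/J_N$ specializes to $H^*_{\hT}(X_N;\Z)$ at $\beta=0$ and to $K_{\hT}(X_N)$ at $\beta=-1$. In both cases $T_N^w$ is the unique representative in $M_N$ of the Schubert class of $w$.
\end{thm}

Ordinary Schubert polynomials satisfy their recursion in a polynomial ring, not just in a quotient of it. The same can be achieved in the affine case.

\begin{thm}\label{free}
The classes $\agp_w$ have explicit representatives $\mathfrak{H}_w\in\PP$, given by \eqref{H}, that satisfy \eqref{rec} in $\PP$ itself. In particular, Lee's divided difference equations have a normalized homogeneous solution in the polynomial ring $\Z[c_1,c_2,\ldots][x_1,\ldots,x_n]$.
\end{thm}

The proofs use the Yang--Baxter description of Grothendieck polynomials due to Fomin and Kirillov \cite{FK94}. The ring $\PP$ is a periodic version of the back stable ring of \cite{LLSa}, and the maps $\rho_N$ follow Molev's double symmetric functions \cite{Mol09}. For $\delta=0$, our trace reduces to a sum over arrays on a cylinder, as in \cite{Lam06,FGSX}; see Remark \ref{seam}. Producing symmetric polynomials as traces over auxiliary lines is a familiar device in integrable systems \cite{TV13,GZ22}. The generators of $J_N$ are of the shuffle type that appears for Quot schemes in \cite{JL26}.

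Section 2 collects the background. Section 3 computes the restrictions of \eqref{formula} to the fixed points, and Section 4 proves Theorem \ref{pres}. In Section 5 we pass to the limit in $N$, prove Theorem \ref{main}, and give examples. Section 6 proves Theorem \ref{free}. Section 7 gives a weaker formula that is valid for all simple groups.

\section{Preliminaries}

\subsection{Affine symmetric group}
Let $\en$ be the group of bijections $w$ of $\Z$ with $w(i+n)=w(i)+n$. The \emph{index} of $w$ is $\frac1n\sum_{i=1}^n(w(i)-i)$, and $\sn$ is the subgroup of index zero. Its Coxeter generator $s_i$ exchanges $i+pn$ and $i+1+pn$ for all $p$. The shift $\pi(i)=i+1$ generates a complement to $\sn$.

An \emph{inversion} of $w$ is a pair $i<j$ with $w(i)>w(j)$, taken up to simultaneous translation by $n$. The length $\ell(w)$ is the number of inversions. If $(i,j)$ is an inversion, exchanging the values at $i+pn$ and $j+pn$ for all $p$ gives a shorter element. These steps generate the Bruhat order.

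\subsection{Affine Schubert classes}
The extended affine $0$-Hecke algebra has a basis $u_w$, $w\in\en$. Writing $u_i=u_{s_i}$, we have $u_wu_\pi=u_{w\pi}$ and
$$u_wu_i=\begin{cases}u_{ws_i}&\text{if }w(i)<w(i+1),\\ \beta u_w&\text{otherwise.}\end{cases}$$
Put $h_i(t)=1+tu_i$, so that $h_i(t)^{-1}=h_i(\ominus t)$. By the Yang--Baxter equation for the $h_i$ \cite{FK94}, there are unique elements $\Xi_v$, $v\in\en$, with
\begin{equation}\label{Xi}
\Xi_{\id}=1,\qquad \Xi_{v\pi}=\Xi_vu_\pi,\qquad \Xi_{vs_i}=\Xi_v\,h_i(a_{v(i+1)}\ominus a_{v(i)}).
\end{equation}
Write $\Xi_v=\sum_w\xi^w(v)u_w$ with $\xi^w(v)\in\B$. Expanding along a reduced word of $v\in\sn$ gives
\begin{equation}\label{tri}
\xi^w(v)=0\ \text{ unless }w\le v,\qquad \xi^v(v)=\prod_{(i,j)}(a_{v(i)}\ominus a_{v(j)}),
\end{equation}
where the product is over the inversions of $v$.

We choose the characters of $\hT$ so that $a_{i+1}\ominus a_i$ is the simple root $\alpha_i$ at $\beta=0$, and is $1-e^{-\alpha_i}$ at $\beta=-1$. The only geometric input is the following theorem of Kostant and Kumar \cite{KK86,KK90}, with the localization formulas of Billey \cite{Bil99} and Willems \cite{Wil04}. See also \cite{Kum02,KS09}.

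\begin{thm}\label{KK}
Restriction to the fixed points identifies $H^*_{\hT}(\fl;\Z)$ and $K_{\hT}(\fl)$ with the rings of functions
$$\bigoplus_{w\in\sn}H^*_{\hT}(\mathrm{pt})\,\xi^w|_{\beta=0}\qquad\text{and}\qquad\prod_{w\in\sn}R(\hT)\,\xi^w|_{\beta=-1}$$
on $\sn$. The Schubert class of $w$, which in $K$-theory is the structure sheaf of the opposite Schubert variety, corresponds to $\xi^w$. The same holds for the union of the cells indexed by a finite lower order ideal $W\subset\sn$, with the basis $\xi^w|_W$, $w\in W$.
\end{thm}

\subsection{Double Grothendieck polynomials}
For alphabets $r=(r_1,\ldots,r_m)$ and $y=(y_1,\ldots,y_m)$, define an element of the $0$-Hecke algebra of $S_m$ by
\begin{equation}\label{G}
\G(r;y)=\prod_{i=1}^{m-1}\Big(h_{m-1}(r_i\ominus y_{m-i})\cdots h_{i+1}(r_i\ominus y_2)\,h_i(r_i\ominus y_1)\Big)=\sum_{v\in S_m}\G_v(r;y)u_v.
\end{equation}
The index $i$ increases from left to right, and we call the $i$th bracket \emph{row $i$}. The polynomial $\G_v$ does not change when $m$ is increased.

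\begin{lem}\label{finite}
\begin{enumerate}
\item Exchanging $r_i$ and $r_{i+1}$ multiplies $\G(r;y)$ on the right by $h_i(r_{i+1}\ominus r_i)$. Exchanging $y_i$ and $y_{i+1}$ multiplies it on the left by $h_i(y_i\ominus y_{i+1})$. Also $\G(y;y)=1$.
\item If $r_m=y_m$ and $r$ is a rearrangement of $y$, then $\G(r;y)$ equals $\G(r_1,\ldots,r_{m-1};y_1,\ldots,y_{m-1})$.
\item If $r_1=y_1$, then $\G(r;y)$ is obtained from $\G(r_2,\ldots,r_m;y_2,\ldots,y_m)$ by replacing each $u_i$ by $u_{i+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is the standard description of double Grothendieck polynomials \cite{FK94}. It expresses both sides of (2) as the same product of factors $h_i$. It proves (3) in the same way when $r$ is a rearrangement of $y$. Apply this case in $S_{2m}$, with $r_j=y_{m+j}$ for $2\le j\le m$, and take the coefficients of $u_v$ for $v\in S_m$. Since $y_{m+2},\ldots,y_{2m}$ are independent of $y_1,\ldots,y_m$, this gives (3) in general.
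\end{proof}

The $0$-Hecke algebra of $S_m$ acts on the right on words of $m$ distinct integers. We have $\sigma u_i=\sigma s_i$ if $\sigma_i<\sigma_{i+1}$, and $\sigma u_i=\beta\sigma$ otherwise. Let $\langle\sigma|X|\tau\rangle$ be the coefficient of $\tau$ in $\sigma X$. If $\inv$ counts the inversions of a word, then
\begin{equation}\label{star}
\sigma u_v=\beta^{\ell(v)+\inv(\sigma)-\inv(\sigma*v)}\,\sigma*v.
\end{equation}

\section{Partial traces}

For the induction we need all components of $\en$. Fix $k\in\Z$ and $N\ge0$. Let $W_{k,N}$ be the set of $w\in\en$ of index $k+N$ with $w(1),\ldots,w(n)>k$, so that $W_N=W_{-N,N}$. For $w\in W_{k,N}$, put $D(w)=w(\Z_{\le0})\cap\Z_{>k}$. For an ordering $d$ of $D(w)$, put
$$\sigma_d=(k+1,\ldots,k+n,\ d_1+n,d_2+n,\ldots),\qquad\tau_d=(d_1,d_2,\ldots,\ w(1),\ldots,w(n)).$$

\begin{lem}\label{words}
The words $\sigma_d$ and $\tau_d$ have the same letters, $|D(w)|=N$, and $\inv(\tau_d)-\inv(\sigma_d)=\ell(w)$. Moreover $|W_{k,N}|=n!\binom{N+n-1}{n-1}$.
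\end{lem}

\begin{proof}
The set $w(\Z_{\le0})$ contains $\Z_{\le k}$, and $w(\Z_{\le n})=w(\Z_{\le0})+n$. Hence both words list $w(\Z_{\le n})\cap\Z_{>k}$. Comparing the sums of their letters gives $|D(w)|=N$. We have $\inv(\sigma_d)=\inv(d)$, while $\inv(\tau_d)-\inv(d)$ counts the inversions $(i,j)$ of $w$ with $1\le j\le n$. Finally, $w(1),\ldots,w(n)$ is an arbitrary ordering of integers $k+i+np_i$, $1\le i\le n$, with $p_i\ge0$ and $\sum p_i=N$.
\end{proof}

\begin{definition}
Let
$$G=\G(z_1,\ldots,z_N,x_1,\ldots,x_n;\ a_{k+1},\ldots,a_{k+n},z_1\oplus\delta,\ldots,z_N\oplus\delta),$$
and define
$$T^w_{k,N}=\sum_d\langle\sigma_d|G|\tau_d\rangle,\qquad T_{k,N}=\sum_{w\in W_{k,N}}T^w_{k,N}u_w.$$
\end{definition}

By \eqref{star} and Lemma \ref{words}, $T^w_{k,N}$ is homogeneous of degree $\ell(w)$, and $T^w_{-N,N}$ is the expression $T^w_N$ of \eqref{formula}.

\begin{lem}\label{sym}
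$T^w_{k,N}$ is symmetric in $z_1,\ldots,z_N$. For $1\le i<n$, exchanging $x_i$ and $x_{i+1}$ multiplies $T_{k,N}$ on the right by $h_i(x_{i+1}\ominus x_i)$.
\end{lem}

\begin{proof}
Let $L$ be the matrix with entries $\langle\sigma_d|G|\tau_{d'}\rangle$, indexed by the orderings of $D(w)$. Its trace is $T^w_{k,N}$. By Lemma \ref{finite}(1), exchanging $z_j$ and $z_{j+1}$ replaces $G$ by $h_{n+j}(t)^{-1}Gh_j(t)$, where $t=z_{j+1}\ominus z_j$. Both $u_{n+j}$ on the words $\sigma_d$ and $u_j$ on the words $\tau_d$ act as $u_j$ acts on the words $d$. So $L$ is replaced by a conjugate, and its trace is unchanged.

Exchanging $x_i$ and $x_{i+1}$ replaces $G$ by $Gh_{N+i}(x_{i+1}\ominus x_i)$. Here $u_{N+i}$ acts on the last $n$ letters of $\tau_d$ as $u_i$ acts on $u_w$. Since $D(ws_i)=D(w)$, the second statement follows.
\end{proof}

\begin{lem}\label{deg}
$T^w_{k,N}$ lies in $M_N$.
\end{lem}

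\begin{proof}
The variable $x_i$ occurs only in row $N+i$ of $G$, which has $n-i$ factors, each linear in $x_i$. This bounds the degree in $x_i$.

Let $N\ge1$. The last letter of the second alphabet does not occur in \eqref{G}. Hence $z_N$ occurs only in row $N$, which has $n$ factors, each linear in $z_N$. Up to a unit, the coefficient of $z_N^n$ in $G$ is obtained by replacing this row by $u_{N+n-1}\cdots u_N$. This operator moves the largest letter in positions $N,\ldots,N+n$ to position $N$, and the later rows only permute positions larger than $N$. So a nonzero contribution to $T^w_{k,N}$ requires $d_N>w(1),\ldots,w(n)$. But $d_N=w(j)$ for some $j\le0$, so $d_N<w(i)$ for the $i\in\{1,\ldots,n\}$ congruent to $j$.

Thus $T^w_{k,N}$ is a polynomial of degree at most $n-1$ in $z_N$. By symmetry the same holds for every $z_j$. In particular, the denominators $1+\beta z_j$ cancel.
\end{proof}

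\begin{lem}\label{stable}
For $N\ge1$, the substitution $z_1=a_{k+1}$ turns $T_{k,N}$ into $T_{k+1,N-1}$ in the variables $z_2,\ldots,z_N$.
\end{lem}

\begin{proof}
After the substitution, both alphabets of $G$ begin with $a_{k+1}$. Deleting this letter leaves the alphabets of $T_{k+1,N-1}$, because $z_1\oplus\delta=a_{k+1+n}$. By Lemma \ref{finite}(3), only the terms with $d_1=k+1$ survive. The condition $k+1\in D(w)$ means that $w\in W_{k+1,N-1}$. Deleting the first letters of $\sigma_d$ and $\tau_d$ then gives the words used in $T^w_{k+1,N-1}$.
\end{proof}

For $f\in P_N$ and $v\in W_{k,N}$, let $f(v)\in\B$ be the result of substituting
$$x_i=a_{v(i)},\qquad\{z_1,\ldots,z_N\}=\{a_e:e\in D(v)\}.$$

\begin{thm}\label{loc}
For every $v\in W_{k,N}$ we have $T_{k,N}(v)=\Xi_v$.
\end{thm}

\begin{proof}
By Lemma \ref{sym} and \eqref{Xi}, the statement for $v$ implies the statement for $vs_i$ when $1\le i<n$. So it suffices to treat one element of each coset $vS_n$. We use induction on $N$. For $N=0$, the only coset is $\pi^kS_n$, and $T_{k,0}=u_\pi^k\,\G(x;a_{k+1},\ldots,a_{k+n})$ takes the value $u_\pi^k$ at $\pi^k$.

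Let $v\in W_{k,N+1}$. One of $v(1),\ldots,v(n)$ exceeds $k+n$, and we may assume that it is $v(n)$. Then $v=v'\pi$ with $v'\in W_{k,N}$, and $D(v)=D(v')\cup\{v'(1)\}$. Evaluate at $v$ with $z_{N+1}=a_{v'(1)}$. The two alphabets of $G$ become
\begin{align*}
&(z_1,\ldots,z_N,\ a_{v'(1)},\ldots,a_{v'(n)},\ a_{v'(1)+n}),\\
&(a_{k+1},\ldots,a_{k+n},\ z_1\oplus\delta,\ldots,z_N\oplus\delta,\ a_{v'(1)+n}).
\end{align*}
They are rearrangements of each other by Lemma \ref{words}, and their last letters agree. By Lemma \ref{finite}(2), $G$ equals the element used to compute $T_{k,N}(v')$. In particular it does not move the last letter of a word.

Hence a pair $(w,d)$ contributes to $T_{k,N+1}(v)$ only if $d_{N+1}+n=w(n)$. Such pairs correspond bijectively to pairs $(w',d')$, where $w=w'\pi$ with $w'\in W_{k,N}$, and $d'=(d_1,\ldots,d_N)$ is an ordering of $D(w')$. Deleting the last letters of $\sigma_d$ and $\tau_d$ gives $\sigma_{d'}$ and $\tau_{d'}$. Therefore
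$$T_{k,N+1}(v)=T_{k,N}(v')u_\pi=\Xi_{v'}u_\pi=\Xi_v.\qedhere$$
\end{proof}

\begin{rmk}\label{seam}
The rows of $G$ after row $N$ contribute the right factor $\G(x;a_{k+1},\ldots,a_{k+n})$ to $T_{k,N}$, and the remaining factor does not involve $x$. This is the counterpart, with loop rotation, of the decomposition in \cite{LLSb}. The factors of $G$ that contain some $z_j\oplus\delta$ can be commuted to the left, where they form a copy of $\G(z;z\oplus\delta)$. For $\delta=0$ this copy equals $1$, and the trace is a sum over $N\times n$ arrays whose rows are closed into circles. Loop rotation thus inserts one finite Grothendieck element along a seam of the cylinder.
\end{rmk}

\section{Presentation and monomial basis}

From now on $k=-N$. For a subset $A$ of $\{1,\ldots,N\}$, write $z_A=(z_j)_{j\in A}$, and let $A^c$ be the complement.

\begin{definition}\label{rel}
The ideal $J_N\subset P_N$ is generated by two families. The first consists of the coefficients of $t,\ldots,t^n$ in
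\begin{equation}\label{rel1}
\prod_{i=1}^n(1+x_it)-\prod_{i=1}^n(1+a_{i-N}t)\prod_{j=1}^N\frac{1+(z_j\oplus\delta)t}{1+z_jt}.
\end{equation}
The second is indexed by partitions $\lambda=(\lambda_1,\ldots,\lambda_N)$ with $\lambda_1\ge n$. Let $q$ be the number of parts that are at least $n$, and put $\mu=(\lambda_1-n,\ldots,\lambda_q-n)$ and $\nu=(\lambda_{q+1},\ldots,\lambda_N)$. The generator is
$$g_\lambda=\sum_{|A|=q}m_\mu(z_A)\,m_\nu(z_{A^c})\prod_{j\in A}\Big(\prod_{i=1}^n(z_j-a_{i-N})\prod_{l\in A^c}\frac{z_j-(z_l\oplus\delta)}{z_j-z_l}\Big).$$
\end{definition}

The product of $g_\lambda$ with the Vandermonde determinant is an alternating polynomial. Hence $g_\lambda$ is a symmetric polynomial. All the generators are homogeneous.

\begin{lem}\label{span}
Every element of $J_N$ vanishes on $W_N$, and $P_N=M_N+J_N$.
\end{lem}

\begin{proof}
Let $v\in W_N$, and substitute $z_j=a_{d_j}$ for an ordering $d$ of $D(v)$. The series \eqref{rel1} vanishes at $v$ because $\sigma_d$ and $\tau_d$ have the same letters. In the term of $g_\lambda$ indexed by $A$, choose $j\in A$ with $d_j$ minimal. Since $d_j$ is a letter of $\sigma_d$, either $d_j=i-N$ with $1\le i\le n$, or $d_j=d_l+n$ with $l\in A^c$. In both cases a factor of the numerator vanishes. The denominators do not vanish, since the $a_e$ are distinct.

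The ring $\Z[x]$ is spanned over its symmetric polynomials by the monomials $x^\alpha$ with $\alpha_i\le n-i$. By \eqref{rel1}, these monomials therefore span $P_N/J_N$ over $\B[z]^{S_N}$.

Order the monomials in $z$ lexicographically, and extend leading terms multiplicatively to rational functions. The leading monomial of the term of $g_\lambda$ indexed by $A$ is a rearrangement of $z^\lambda$ in which the exponents that are at least $n$ occupy the positions in $A$. It equals $z^\lambda$ only for $A=\{1,\ldots,q\}$, and then its coefficient is $1$. Hence $g_\lambda$ is $m_\lambda$ plus lexicographically smaller terms. By induction, the $m_\lambda$ with $\lambda_1<n$ span $\B[z]^{S_N}$ modulo $J_N$.
\end{proof}

The next lemma is the usual divisibility argument of equivariant localization, as in \cite{GKM98}.

\begin{lem}\label{gkm}
$W_N$ is a lower order ideal in the Bruhat order. For $f\in P_N$, the function $v\mapsto f(v)$ on $W_N$ is a $\B$-linear combination of the $\xi^w$ with $w\in W_N$.
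\end{lem}

\begin{proof}
Let $(i,j)$ be an inversion of $v\in W_N$, and let $v'$ be obtained by exchanging the corresponding values. Then $v'(i+pn)=v(j+pn)$ with $j+pn>i+pn$, and $v'(j+pn)>v(j+pn)$. So the values of $v'$ at positive integers exceed $-N$, which means that $v'\in W_N$.

The set $D(v')$ is obtained from $D(v)$ by replacing $v(i)+pn$ by $v(j)+pn$ for those $p$ with $i+pn\le0<j+pn$. Since $a_{e+pn}-a_{e'+pn}=(1+\beta\delta)^p(a_e-a_{e'})$, we get
$$f(v)\equiv f(v')\pmod{a_{v(i)}-a_{v(j)}}.$$
As $(i,j)$ runs over the inversions of $v$, these moduli are primes of the factorial ring $\B$. They are pairwise non-associate, since at $\beta=0$ they become distinct positive real roots.

Suppose that $f$ vanishes at all elements of $W_N$ shorter than $v$. Then $f(v)$ is divisible by each modulus, and hence by $\xi^v(v)$. Subtracting a multiple of $T_N^v$ makes $f$ vanish at $v$. By Theorem \ref{loc} and \eqref{tri}, this does not change the values at other elements of length at most $\ell(v)$. Induction on the length finishes the proof.
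\end{proof}

\begin{proof}[Proof of Theorem \ref{pres}]
The module $M_N$ is free of rank $n!\binom{N+n-1}{n-1}=|W_N|$. It contains the $|W_N|$ elements $T_N^w$, whose evaluations $\xi^w$ are linearly independent by \eqref{tri}. Since $\B$ is a domain, evaluation on $W_N$ is injective on $M_N$. Lemma \ref{span} now shows that $P_N=M_N\oplus J_N$ and that $J_N$ is the kernel of evaluation. By Lemma \ref{gkm}, the $T_N^w$ span $M_N$.

Thus $P_N/J_N$ is free with basis $T_N^w$. The functions $\xi^w$ remain linearly independent at $\beta=0$ and at $\beta=-1$, so the remaining statements follow from Theorem \ref{KK}.
\end{proof}

\section{Divided difference operators}

\subsection{The limit in $N$}
Let $\hat\B$, $\hat P_N$, $\hat M_N$ and $\hat J_N$ be the graded $\beta$-adic completions. Theorem \ref{pres} gives
$$\hat P_N=\hat M_N\oplus\hat J_N,\qquad\hat M_N=\bigoplus_{w\in W_N}\hat\B\,T_N^w.$$
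Evaluation on $W_N$ kills $\hat J_N$ by continuity, and it is injective on $\hat M_N$ by \eqref{tri}.

\begin{lem}\label{limit}
In each degree, $\PP$ is the inverse limit of the rings $\hat P_N$ under the substitutions $z_N=a_{1-N}$.
\end{lem}

\begin{proof}
The substitution turns $\rho_N$ into $\rho_{N-1}$. The coefficients $c_j'$ of $c(t)\prod_{i=1}^N(1+a_{1-i}t)$ can be used as free generators in place of the $c_j$, and $\rho_N(c'_j)$ is the elementary symmetric polynomial $e_j(z)$. So $\rho_N$ is onto, and for $N\ge d$ its kernel in degree $d$ is contained in $\beta^{N+1-d}\PP$. Any lifts of a compatible family therefore converge, and the limit is the unique common lift.
\end{proof}

By Lemmas \ref{sym}, \ref{stable} and \ref{limit}, there is a unique element of $\PP$ with image $T_N^w$ for all $N$. We denote it by $\agp_w$, and put $\agp=\sum_{w\in\sn}\agp_wu_w$. The proof of Lemma \ref{limit} also shows that $\agp_w|_{\beta=0}$ is determined by \eqref{formula} for any single $N\ge\ell(w)$.

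For $f\in\PP$ and $v\in\sn$, define $f(v)=\rho_N(f)(v)$, using any $N$ with $v\in W_N$. This does not depend on $N$, because passing from $N-1$ to $N$ adds the letter $1-N$ to $D(v)$. Then $I$ is the ideal of elements that vanish at every $v$, and Theorem \ref{loc} says that $\agp(v)=\Xi_v$.

\subsection{Proof of Theorem \ref{main}}
We may use $x_i,\ldots,x_{i+n-1}$ as free generators of $\PP$ in place of $x_1,\ldots,x_n$. Modulo $x_i-x_{i+1}$, the map $s_i$ fixes every generator. So $\partial_i$ is well defined on $\PP$, and
\begin{equation}\label{dd}
(\partial_i+\beta)f=\frac{s_if-f}{x_{i+1}\ominus x_i}.
\end{equation}
For large $N$, we have $D(vs_i)=D(v)$ if $i\ne0$, while $D(vs_0)$ is obtained from $D(v)$ by replacing $v(0)$ by $v(1)$. Comparing with Definition \ref{ops}, we get $(s_if)(v)=f(vs_i)$. The element $x_i-x_{i+1}$ vanishes at no $v$, and $\hat\B$ is a domain. Hence $s_i$ and $\partial_i$ preserve $I$, and $x_i-x_{i+1}$ is not a zero divisor in $R_n$.

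By \eqref{dd}, a family $(f_w)$ in $\PP$ or in $R_n$ satisfies \eqref{rec} if and only if the formal sum $F=\sum f_wu_w$ satisfies
\begin{equation}\label{exch}
s_iF=F\,h_i(x_{i+1}\ominus x_i)\qquad(i\in\Z/n\Z).
\end{equation}
In $R_n$, this is equivalent to $F(vs_i)=F(v)h_i(a_{v(i+1)}\ominus a_{v(i)})$ for all $v$. By \eqref{Xi}, these equations and the condition $F(\id)=1$ hold if and only if $F(v)=\Xi_v$ for all $v$. This proves existence, uniqueness and (1).

For (2), let $f\in\PP$ have degree $d$. Modulo $\hat J_N$ we can write $\rho_N(f)=\sum_{w\in W_N}f_wT_N^w$, with $f_w\in\hat\B$ of degree $d-\ell(w)$. By \eqref{tri}, $f_w$ is determined by the values $f(v)$ with $v\le w$, so it does not depend on $N$. When $\ell(w)\ge d$, any element of $\hat\B$ of degree $d-\ell(w)$ is divisible by $\beta^{\ell(w)-d}$. Hence every such sum $\sum_wf_w\agp_w$ converges in $\PP$. It follows that evaluation identifies the degree $d$ part of $R_n$ with
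$$\prod_{w\in\sn}\hat\B_{d-\ell(w)}\,\xi^w,$$
where the subscript denotes the degree. Modulo $\beta$, only the $w$ with $\ell(w)\le d$ remain. For $d=0$, the factor indexed by $w$ is $\Z[[\beta a_1,\ldots,\beta a_n,\beta\delta]]\,\beta^{\ell(w)}\xi^w$, and at $\beta=-1$ this power series ring is the completion of $R(\hT)$. Theorem \ref{KK} now gives (2). \qed

\begin{rmk}
Put $\beta=\delta=a_i=0$ and regard $c_j$ as an elementary symmetric function. The relations become $e_i(x)=0$ and $m_\lambda=0$ for $\lambda_1\ge n$, and $s_0$ sends the power sum $p_m$ to $p_m+x_1^m-x_0^m$. Over $\Q$, these are the ring and the operators of \cite{Lee}.
\end{rmk}

\subsection{Examples}
For $n=2$ and $N=1$, formula \eqref{formula} gives
$$T_1^{s_0}=z_1\ominus a_0,\qquad T_1^{s_1}=(z_1\ominus a_0)\oplus(x_1\ominus a_1).$$

Now let $n=N=3$, $\beta=0$ and $w=s_2s_1s_0$. Then $(w(1),w(2),w(3))=(-1,1,6)$ and $D(w)=\{-2,0,3\}$. Two orderings contribute:
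$$\begin{array}{c|c|c|c}
d&\sigma_d&\tau_d&v\\ \hline
(-2,0,3)&(-2,-1,0,1,3,6)&(-2,0,3,-1,1,6)&135246\\
(0,-2,3)&(-2,-1,0,3,1,6)&(0,-2,3,-1,1,6)&314256
\end{array}$$
Writing $\mathfrak S_v$ for the double Schubert polynomial, we get
\begin{align*}
T_3^w&=\mathfrak S_{13524}(z;a_{-2},a_{-1},a_0,z_1+\delta)+\mathfrak S_{3142}(z;a_{-2},a_{-1})\\
&=\mathfrak S_{13524}(z;a_{-2},a_{-1},a_0,a_{-2}+\delta)-\prod_{j=1}^3(z_j-a_{-2}).
\end{align*}
The two summands in the first line are not symmetric in $z$, but their sum is. At $a=\delta=0$ it equals $m_{21}+m_{111}$. This agrees modulo $p_3$ with the value of the affine Schubert polynomial of $w$ listed in \cite{Lee}.

\section{Representatives without relations}

The elements $\agp_w\in\PP$ need not satisfy \eqref{rec} for $i=0$ before we pass to $R_n$. They do satisfy the corresponding equations in the variables $a$, and we use this to prove Theorem \ref{free}. Let $s_i^a$ be the continuous automorphism of $\PP$ that fixes $\beta$, $\delta$ and all $x_j$, and satisfies
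$$s_i^aa_j=a_{s_i(j)},\qquad s_i^ac(t)=c(t)\ \ (i\ne0),\qquad s_0^ac(t)=c(t)\frac{1+a_0t}{1+a_1t}.$$

\begin{lem}\label{left}
For all $i\in\Z/n\Z$, the identity $s_i^a\agp=h_i(a_i\ominus a_{i+1})\,\agp$ holds with coefficients in $\PP$.
\end{lem}

\begin{proof}
Take $N\ge1$ with $N\not\equiv-i\pmod n$, so that $s_i$ preserves $\Z_{>-N}$. Let $s_i^a$ act on $\hat P_N$ through the coefficient ring, fixing $z$ and $x$. This action preserves $M_N$, and the definitions give $\rho_Ns_i^a=s_i^a\rho_N$. For $v\in W_N$ we have $s_iv\in W_N$ and $D(s_iv)=s_iD(v)$. Hence $(s_i^af)(v)=s_i^a(f(s_iv))$ for $f\in P_N$.

We also have $s_i^a(\Xi_{s_iv})=h_i(a_i\ominus a_{i+1})\,\Xi_v$. Indeed, both sides agree at $v=\id$ and obey the last equation of \eqref{Xi}. So the images under $\rho_N$ of the two sides of the lemma take the same values on $W_N$. Their coefficients lie in $M_N$, so they are equal by Theorem \ref{pres}. This holds for infinitely many $N$, and Lemma \ref{limit} finishes the proof.
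\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $\omega$ be the continuous graded endomorphism of $\PP$ that fixes $\beta$ and satisfies
$$\omega(x_i)=\ominus a_i,\qquad\omega(a_i)=\ominus x_i,\qquad\omega(\delta)=\ominus\delta,\qquad\omega(c(t))=\frac{c(\beta)}{c(\beta-t)}.$$
Define
\begin{equation}\label{H}
\mathfrak H_w=\omega(\agp_{w^{-1}}).
\end{equation}
We have $\omega s_i^a=s_i\omega$. This is immediate on the generators, except on $c(t)$ for $i=0$, where it follows from
$$1+(\ominus x)t=\frac{1+x(\beta-t)}{1+\beta x}.$$
Also $\omega(a_i\ominus a_{i+1})=x_{i+1}\ominus x_i$. Apply $\omega$ and the anti-automorphism $u_w\mapsto u_{w^{-1}}$ to Lemma \ref{left}. This shows that $\sum_w\mathfrak H_wu_w$ satisfies \eqref{exch} with coefficients in $\PP$, so \eqref{rec} holds in $\PP$.

The map $\omega$ preserves the closed ideal generated by the $c_j$ and the $x_i-a_i$, which is the kernel of evaluation at $\id$. So $\mathfrak H_w(\id)$ is $1$ for $w=\id$ and $0$ otherwise. By the uniqueness in Theorem \ref{main}, $\mathfrak H_w\equiv\agp_w$ modulo $I$. The last assertion follows on putting $\beta=\delta=a_i=0$.
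\end{proof}

\section{Concluding remarks}

Formula \eqref{formula} is subtraction-free in its weights $r\ominus y$, but some of these weights are $z_j\ominus(z_l\oplus\delta)$. We do not know whether, at $\beta=0$, the polynomial $T_N^w$ has nonnegative coefficients in $z$, $x$, $-a_{1-N},\ldots,-a_{n-N}$ and $-\delta$. That would extend the monomial positivity theorem of \cite{LLSb} to loop rotation.

We have also not obtained an integral formula outside type $A$. For an arbitrary simple group we can prove the following weaker statement in cohomology, which has signs and inverts $\delta$. The existence of representatives in this setting is known from \cite{KS09,Yun10}, so only the formula is at issue.

Let $\alpha_1^\vee,\ldots,\alpha_r^\vee$ be the simple coroots, $\mathfrak t$ their rational span, and $\varpi_j$ the fundamental weights. Put $\beta=0$ and $\delta=1$, so that the simple affine roots $\alpha_0,\ldots,\alpha_r$ are affine functions on $\mathfrak t$. By \cite{Bil99,KK86}, the localizations of the Schubert classes are the coefficients of $\Xi_v(a)=\sum_w\xi^w(v;a)u_w$, where $a\in\mathfrak t$ and
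$$\Xi_{s_i}(a)=h_i(\alpha_i(a)),\qquad\Xi_{vv'}(a)=\Xi_v(a)\,\Xi_{v'}(v^{-1}a).$$
For $l\in\Z^r$, let $t_l$ be the translation with $t_l^{-1}a=a+\sum l_j\alpha_j^\vee$.

\begin{prop}
For $w$ in the affine Weyl group, define a polynomial on $\mathfrak t\times\mathfrak t$ by
$$\mathfrak S_w(x;a)=\sum_{\substack{0\le l\le m\\|m|\le2\ell(w)}}(-1)^{|m|-|l|}\,\xi^w(t_l;a)\prod_{j=1}^r\binom{m_j}{l_j}\binom{\varpi_j(x-a)}{m_j},$$
where $l,m\in\Z^r$ are compared componentwise and $|m|=\sum m_j$. Then $\mathfrak S_w(v^{-1}a;a)=\xi^w(v;a)$ for all $v$. Moreover, the operator $\alpha_i(x)^{-1}(s_i-1)$ in the variable $x$ sends $\mathfrak S_w$ to $\mathfrak S_{ws_i}$ if $\ell(ws_i)<\ell(w)$, and to $0$ otherwise.
\end{prop}

\begin{proof}
For $l\ge0$, factor $t_l$ into translations by simple coroots. Then
$$\Xi_{t_l}(a)=\prod_{j=1}^r\ \prod_{p=0}^{l_j-1}\Big(1+B_j\big(a+l_1\alpha_1^\vee+\cdots+l_{j-1}\alpha_{j-1}^\vee+p\alpha_j^\vee\big)\Big).$$
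Here $B_j$ has no $u_{\id}$ term, and its coefficient of $u_v$ has degree at most $\ell(v)$. So the coefficient of $u_w$ is obtained by at most $\ell(w)$ nested summations of polynomials of degree at most $\ell(w)$. It is therefore a polynomial in $l$ of degree at most $2\ell(w)$. By Newton's interpolation formula, $F=\sum\mathfrak S_wu_w$ satisfies $F(t_l^{-1}a;a)=\Xi_{t_l}(a)$ for $l\ge0$.

Zariski density gives $F(x;a)=F(y;a)F(x;y)$ for all $x,y,a$. These formal sums have constant term $1$ and are invertible, so the previous identity extends to all $l\in\Z^r$. Writing $s_it_{l'}=t_ls_i$ and using density again, we get
$$h_i(\alpha_i(a))\,F(s_ix;s_ia)=F(x;a)\,h_i(\alpha_i(x)).$$
Choose $x$ with $\alpha_i(x)=0$. Then
$$h_i(\alpha_i(a))F(x;s_ia)=F(x;a)=F(s_ia;a)F(x;s_ia),$$
so $F(s_ia;a)=h_i(\alpha_i(a))$. Hence $F(s_ix;a)=F(x;a)h_i(\alpha_i(x))$ for all $x$. Together with $F(a;a)=1$, this gives both statements.
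\end{proof}

\end{document}
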